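\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Sub}{\textsc{Sub}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Tur\'an Numbers Govern Multi-Pass Subgraph Finding\\ in the Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A copy of a fixed graph $H$ in an $n$-vertex graph stream can be found in one
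pass by storing $\ex(n,H)+1$ edges, where $\ex(n,H)$ is the Tur\'an number.
Shih, Tsai, Tsai, and Wu asked whether a constant number of passes can do
better. We show that the saving is at most subpolynomial, although the order of
$\ex(n,H)$ is unknown for most bipartite $H$. With
$\lambda=2^{(\log n)^{2/3}}=n^{o(1)}$, our results are the following.
\begin{itemize}
\item For every $H$ with a vertex of degree at least two, randomized $p$-pass
detection of $H$ needs $\ex(n,H)/(p\lambda^{O(1)})$ bits.
\item The same bound holds for every finite family of connected patterns with at
least two edges, even when the stream is in uniformly random order.
\item For every connected $H$ with at least two edges, one can place
$\ex(n,H)/\lambda^{O(1)}$ edge-disjoint copies of $H$ on $n$ vertices so that no
copy of $H$ takes all its edges from different ones.
\end{itemize}
The main tool is a version of the Ruzsa--Szemer\'edi construction that works
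inside an arbitrary host graph, with no assumption of density, symmetry, or
pseudorandomness.
\end{abstract}

\section{Introduction}\label{sec:intro}

A streaming algorithm for a fixed \emph{pattern} $H$ reads the edges of an
$n$-vertex graph $G$ in $p$ passes and reports whether $G$ contains $H$ as a
subgraph. One algorithm is always available. The \emph{Tur\'an number}
$\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices,
so it is enough to keep the first $\ex(n,H)+1$ edges and search them. This
\emph{na\"ive algorithm} uses $O(\ex(n,H)\log n)$ bits. It makes one pass, uses
no randomness, and returns a copy if there is one.

Shih, Tsai, Tsai, and Wu~\cite{STTW} proved that $\Omega(\ex(n,H)/p)$ bits are
necessary when $H$ is non-bipartite, an even cycle, a forest with a vertex of
degree at least two, or a bipartite graph of diameter two or three. For a single
pass they also handled $3$-connected patterns. On the other hand, they found
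oriented trees that have quadratic Tur\'an number and can be found in
$\widetilde O(n)$ space. The Tur\'an number is therefore not a lower bound for
any formal reason, and they posed the following question.

\begin{question}[{\cite[Question~2, undirected case]{STTW}}]\label{q:main}
Can some connected undirected pattern $H$ be found in a constant number of passes
with asymptotically fewer than $\ex(n,H)$ bits?
\end{question}

The difficulty is that bipartite Tur\'an numbers are poorly understood. Even the
exponents for $K_{4,4}$ and $C_8$ are unknown. A general lower bound has to be
built from an extremal graph about which we know only that it avoids $H$.

In this paper we answer Question~\ref{q:main} at the level of exponents: no
pattern admits a polynomial saving. We work with the following problem, which
also covers several patterns at once.

\begin{definition}[Problem: Pattern Detection]
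Let $\cH$ be a fixed family of graphs. In $\Sub(\cH)$, the edges of an
$n$-vertex graph arrive once each, in an adversarial order that is repeated in
every pass. The task is to decide whether the graph contains a member of $\cH$
as a subgraph. We call $\cH$ \emph{admissible} if it is finite and nonempty and
each member is connected and has at least two edges.
\end{definition}

We write $\Sub(H)$ when $\cH=\{H\}$, and $\ex(n,\cH)$ for the largest number of
edges in an $n$-vertex graph containing no member of $\cH$. Let $R^p_{2/3}$
denote the space complexity of randomized $p$-pass algorithms that succeed with
probability $2/3$. Throughout,
\[
\lambda=2^{(\log n)^{2/3}}=n^{o(1)}.
\]

\begin{theorem}\label{thm:main}
Let $\cH$ be an admissible family, or let $\cH=\{H\}$ for an arbitrary graph $H$
with a vertex of degree at least two. For every number $p$ of passes,
\[
R^p_{2/3}(\Sub(\cH))\ \ge\ \frac{\ex(n,\cH)}{p\,\lambda^{O(1)}}.
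\]
\end{theorem}

The degree condition cannot be dropped, since a fixed matching can be found in
$\widetilde O(1)$ space~\cite{STTW}. For every other pattern, the space
complexity with $n^{o(1)}$ passes is $\ex(n,H)^{1\pm o(1)}$, so determining its
exponent is the same problem as determining the Tur\'an exponent. In particular,
every rational $\alpha\in[1,2]$ is the streaming exponent of some pattern,
because some $H$ has $\ex(n,H)=\Theta(n^\alpha)$~\cite{rational}. The theorem
does not rule out a saving by a subpolynomial factor, and in that form
Question~\ref{q:main} remains open. Table~\ref{tab:results} summarizes our lower
bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Patterns & Model & Bits necessary & Reference\\
\midrule
$H$ of maximum degree $\ge2$ & $p$ passes
 & $\ex(n,H)/(p\lambda^{O(1)})$ & Theorem~\ref{thm:main}\\
admissible $\cH$ & $p$ passes
 & $\ex(n,\cH)/(p\lambda^{O(1)})$ & Theorem~\ref{thm:main}\\
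connected well-oriented $\vec H$ & $p$ passes
 & $\ex(n,\vec H)/(p\lambda^{O(1)})$ & Corollary~\ref{cor:oriented}\\
admissible $\cH$ & $p$ passes, random order
 & $\ex(n,\cH)/(p\lambda^{O(1)})$ & Corollary~\ref{cor:random}\\
admissible $\cH$ & two-party communication
 & $\ex(n,\cH)/\lambda^{O(1)}$ & Corollary~\ref{cor:twoparty}\\
\bottomrule
\end{tabular}
\caption{Lower bounds for randomized detection of patterns with at least two
edges. In every row, the na\"ive algorithm is within a factor
$p\lambda^{O(1)}$ of the bound.}
\label{tab:results}
\end{table}

\subsection{Our Techniques}

As in~\cite{STTW}, we reduce from multiparty set disjointness. The reduction
needs many edge-disjoint copies of $H$ such that no copy of $H$ takes all its
edges from different ones. Our contribution is to construct nearly $\ex(n,H)$
such copies (Theorem~\ref{thm:gadget}). There are two steps.

First, we split the vertices of a dense $H$-free graph so that certain
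homomorphic images of $H$ become true copies. This also creates unintended
copies, which is the obstacle identified in~\cite{STTW} for diameter at least
four. We control them by splitting along those homomorphisms whose identified
vertices are as far apart in $H$ as the edge count allows. Then either the
unintended copies are harmless, or each of them projects to a subgraph containing
a cycle whose vertices have distinct colors in one fixed coloring.

Second, we remove all the harmful copies while keeping a $1/\lambda^{O(1)}$
fraction of the edges (Theorem~\ref{thm:extract}). Hashing the vertices and
testing edges against a Behrend set~\cite{Behrend} destroys such cycles much
faster than it destroys edges. In an arbitrary host, however, the copies through
an edge may all pass through the same distant vertex, and then hashing leaves
most edges in no copy at all. We therefore give each edge a list of the vertices
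that it determines, and we hash around the holes of the simplicial complex formed
by these lists. A hole exists until one edge of a copy determines another, and
such copies are easy to make harmless.

\subsection{Related Work}

Multi-pass lower bounds for triangles, cliques, and odd cycles appear
in~\cite{BOV,BC}. Drucker, Kuhn, and Oshman~\cite{DKO} connected subgraph
detection to Tur\'an numbers in the broadcast congested clique, with a lower
bound for cycles that uses an extremal graph as a black box.

The size of our gadget is the \emph{multicolor Tur\'an number} $\ex_H(n,H)$ of
Imolay, Karl, Nagy, and V\'ali~\cite{IKNV}, who asked when $\ex_F(n,H)$ has the
order of $\ex(n,H)$. Their greedy lower bound $(\ex(n,H)-\ex(n,F))/|E(F)|$
vanishes when $F=H$. The triangle case is the problem of Ruzsa and
Szemer\'edi~\cite{RS}, and Kov\'acs and Nagy~\cite{KN} gave near-quadratic
constructions for cliques and other non-bipartite pairs. Timmons and
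Verstra\"ete~\cite{TV} gave related algebraic constructions for particular
bipartite graphs. We know of no earlier bound of the form $\ex(n,H)^{1-o(1)}$
for general bipartite $H$.

Several of our ingredients are borrowed. Random hashing into a progression-free
set comes from Coppersmith and Winograd~\cite{CW}. Alon~\cite{Alon} combined
Behrend sets along a cycle with the core of the pattern. The use of chordality
follows the theory of acyclic hypergraphs~\cite{BFMY}.

\section{Notation}

Graphs are simple, an edge is a set of two vertices, and logarithms are binary.
We assume that $n$ is large. Hidden constants depend only on the fixed patterns,
and $h$ is the largest number of vertices in a pattern. Background on Tur\'an
numbers, communication complexity, and Behrend sets is in
Appendix~\ref{app:prelim}.

Let $\cP$ be a set of pairwise edge-disjoint graphs, and let $E(\cP)$ be the
union of their edge sets. A graph is \emph{rainbow} for $\cP$ if all its edges
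lie in $E(\cP)$ and no two of them lie in the same graph of $\cP$. Given a vertex
coloring, which need not be proper, a cycle is \emph{colorful} if its vertices
have distinct colors.

\section{Undirected Simple Graphs}\label{sec:undirected}

This section derives Theorem~\ref{thm:main} from a result about packings, which
is proved in Section~\ref{sec:extract}. We use the gadgets of~\cite{STTW} in the
special case where no edge is fixed in advance.

\begin{definition}[$\cH$-gadget]
An \emph{$\cH$-gadget of size $k$} is a set of $k$ pairwise edge-disjoint copies
of one member of $\cH$ for which no copy of any member of $\cH$ is rainbow.
\end{definition}

Choosing one edge from each copy gives an $\cH$-free graph, so a gadget on $n$
vertices has size at most $\ex(n,\cH)$. This bound is nearly attained.

\begin{theorem}\label{thm:gadget}
For every admissible $\cH$, there is an $\cH$-gadget on $n$ vertices of size at
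least $\ex(n,\cH)/\lambda^{O(1)}$.
\end{theorem}

\subsection{Space Lower Bounds for \texorpdfstring{$\Sub(\cH)$}{Sub(H)}}

\begin{lemma}[cf.~\cite{STTW}]\label{lem:reduction}
An $\cH$-gadget of size $k$ on $n$ vertices gives
$R^p_{2/3}(\Sub(\cH))=\Omega(k/p)$.
\end{lemma}

\begin{proof}
Let the $i$th copy have edges $e_{i,1},\dots,e_{i,r}$, where $r\ge2$ is constant.
Given an instance $X_1,\dots,X_r\subseteq[k]$ of \textsc{Multi-Disjointness},
player $q$ streams the edges $e_{i,q}$ with $i\in X_q$. A common element supplies
a whole copy. If the sets are pairwise disjoint, every subgraph of the streamed
graph is rainbow, so the graph is $\cH$-free. The players simulate a $b$-bit
algorithm with $O(pb)$ bits of communication, and Theorem~\ref{thm:disj} gives
$b=\Omega(k/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For admissible families, combine Theorem~\ref{thm:gadget} and
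Lemma~\ref{lem:reduction}. Now let $H$ be any graph with a vertex of degree at
least two. Among its components with at least two edges, let $H_1$ have the
largest Tur\'an number. Embedding the components one at a time, and deleting the
vertices used, shows that $\ex(n,H)\le\ex(n,H_1)+hn$. A matching is $H_1$-free,
so $\ex(n,H_1)\ge\lfloor n/2\rfloor$. By~\eqref{eq:scale},
$\ex(n,H)=O(\ex(n-h,H_1))$.

A graph $G$ contains $H_1$ if and only if the disjoint union of $G$ and
$H-V(H_1)$ contains $H$. Indeed, if $G$ is $H_1$-free, this union has fewer
copies of $H_1$ than $H$ has. Thus $\Sub(H_1)$ on $n-h$ vertices reduces to
$\Sub(H)$ on $n$ vertices, and $\{H_1\}$ is admissible.
\end{proof}

\subsection{Existence of \texorpdfstring{$\cH$}{H}-Gadgets}\label{sec:gadget}

The construction uses the following theorem.

\begin{theorem}[Rainbow-free packings]\label{thm:extract}
Fix $h\ge3$. Let $G$ be a graph on at most $n$ vertices with a coloring
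$c:V(G)\to[h]$. Let $\cC$ be any set of subgraphs of $G$, each of which has at
most $h$ vertices, has no isolated vertex, and contains a colorful cycle. If
$\cC$ has $m$ pairwise edge-disjoint elements, then it has at least
$m/\lambda^{O(1)}$ pairwise edge-disjoint elements for which no element of $\cC$
is rainbow. The hidden constant depends only on $h$.
\end{theorem}

Put $n'=\lfloor n/h\rfloor$. By~\eqref{eq:scale},
$\ex(n',\cH)=\Omega(\ex(n,\cH))$. It suffices to construct a gadget whose copies
may be copies of different members of $\cH$, since we can then keep only the most
frequent member.

\paragraph{Families with no bipartite member.}
Choose $H_0\in\cH$ with the largest odd girth. Replace each vertex of $H_0$ by
$n'$ clones, each colored by its original vertex, and each edge by a complete
bipartite graph. Let $\cC$ consist of all copies of members of $\cH$ in this
graph. Each such copy has an odd cycle no longer than the odd girth of $H_0$. The
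colors along this cycle form an odd closed walk in $H_0$. The walk cannot repeat
a vertex, as it would then contain a shorter odd cycle, so the cycle is colorful.

Among the $(n')^{|V(H_0)|}$ copies of $H_0$ that use one clone of each vertex,
every edge lies in a $1/(n')^2$ fraction. Hence $\Omega(n^2)$ of them can be
chosen greedily to be edge-disjoint. Theorem~\ref{thm:extract} now gives the
gadget.

\paragraph{Families with a bipartite member.}
Let $\psi$ be a homomorphism from a member $H$ of $\cH$ to some graph. Its
\emph{collision distance} $d(\psi)$ is the least distance in $H$ between two
distinct vertices with the same image, and is $\infty$ if $\psi$ is injective.
Thus $d(\psi)\in\{2,\dots,h-1,\infty\}$.

For $1\le L\le h-1$, let $x_L$ be the largest number of edges in an $n'$-vertex
graph that receives no homomorphism $\psi$ with $d(\psi)>L$ from any member of
$\cH$. A bipartite member maps to a single edge, so $x_1=0$. Also,
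$x_{h-1}=\ex(n',\cH)$. We can therefore fix $L\ge2$ with
\[
x_L-x_{L-1}\ \ge\ \ex(n',\cH)/h .
\]

Let $G$ attain $x_L$. Any subgraph of $G$ with more than $x_{L-1}$ edges receives
a homomorphism of collision distance greater than $L-1$, and hence exactly $L$.
By repeatedly removing the edges of an image, we obtain at least
$\ex(n',\cH)/h^3$ such homomorphisms with pairwise edge-disjoint images.

A constant fraction of them have the same domain $H_0$ and induce the same
partition of $V(H_0)$ into fibers. Write $[a]$ for the class of $a\in V(H_0)$.
Then
\begin{equation}\label{eq:far}
a\ne b\ \text{ and }\ [a]=[b]\quad\Longrightarrow\quad
\mathrm{dist}_{H_0}(a,b)\ge L .
\end{equation}
Color each vertex of $G$ with a uniformly random class. Each of these
homomorphisms $\psi$ satisfies $c(\psi(a))=[a]$ for all $a$ with probability at
least $h^{-h}$. Fix a coloring $c$ for which the set $\Psi$ of homomorphisms with
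this property has size $\Omega(\ex(n,\cH))$.

We now split the vertices. Let $\Gamma$ have the vertex set
\[
\{(a,v): a\in V(H_0),\ v\in V(G),\ c(v)=[a]\},
\]
which has at most $n$ elements. For each $\psi\in\Psi$, add to $\Gamma$ the copy
$H_\psi$ of $H_0$ in which $(a,\psi(a))$ plays the role of $a$. The map
$(a,v)\mapsto a$ is a homomorphism from $\Gamma$ to $H_0$, and the projection
$\pr(a,v)=v$ is a homomorphism from $\Gamma$ to $G$. The copies $H_\psi$ are
edge-disjoint because their projections are.

\begin{lemma}\label{lem:path}
Every copy in $\Gamma$ of a member of $\cH$ contains a path
$(a_0,v_0),\dots,(a_L,v_L)$ such that $v_0=v_L$ and $v_0,\dots,v_{L-1}$ have
distinct colors.
\end{lemma}

\begin{proof}
The restriction of $\pr$ to the copy is a homomorphism to $G$, so its collision
distance is at most $L$. The copy therefore contains a path of length at most $L$
between distinct vertices $(a,v)$ and $(b,v)$. Here $[a]=c(v)=[b]$, and the first
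coordinates along the path form a walk from $a$ to $b$ in $H_0$.
By~\eqref{eq:far}, this walk is a shortest path $a_0,\dots,a_L$ of length exactly
$L$. The vertices $a_0,\dots,a_{L-1}$ are distinct and at pairwise distance less
than $L$. By~\eqref{eq:far} again, the colors $c(v_i)=[a_i]$ with $i<L$ are
distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Only families with a bipartite member remain. Suppose first that $L=2$. The two
edges of the path in Lemma~\ref{lem:path} project to the same edge of $G$, so
they lie in the same $H_\psi$. Hence the copies $H_\psi$ already form a gadget.

Suppose that $L\ge3$. The path then projects to a colorful cycle. Let $\cC$
consist of the projections of all copies of members of $\cH$ in $\Gamma$. It
contains the $|\Psi|$ edge-disjoint graphs $\pr(H_\psi)$.
Theorem~\ref{thm:extract} gives a set $\cQ\subseteq\cC$ of at least
$|\Psi|/\lambda^{O(1)}$ edge-disjoint graphs for which no element of $\cC$ is
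rainbow. For each graph in $\cQ$, choose one copy in $\Gamma$ that projects onto
it. The chosen copies are edge-disjoint.

If a copy $H'$ of a member of $\cH$ were rainbow for the chosen copies, its edges
would project into distinct graphs of $\cQ$. Then $\pr(H')\in\cC$ would be
rainbow for $\cQ$, a contradiction.
\end{proof}

\begin{remark}\label{rem:exact}
If $x_2=\Omega(\ex(n,\cH))$, we may take $L=2$ and lose only a constant factor.
The lower bound is then $\Omega(\ex(n,\cH)/p)$.
\end{remark}

\section{Rainbow-Free Packings in Arbitrary Host Graphs}\label{sec:extract}

We now prove Theorem~\ref{thm:extract}. Fix $G$, $c$, $\cC$, and $m\ge1$ as in
its statement. Hidden constants in this section depend only on $h$. For bounded
$n$, a single element of $\cC$ suffices, so we assume that $n$ is large.

We call the elements of $\cC$ \emph{pieces}, and a set of pairwise edge-disjoint
pieces a \emph{packing}. A packing $\cP$ \emph{supports} a piece $C$ if
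$E(C)\subseteq E(\cP)$. A packing $\cQ$ \emph{refines} $\cP$ if
$E(\cQ)\subseteq E(\cP)$. A refinement may use pieces that do not belong to
$\cP$, and this freedom is essential.

Our parameters are
\[
K=\lceil(\log n)^{1/3}\rceil,\qquad
\text{a prime }M\in[2^{K^2},2^{K^2+1}],\qquad
T=M^{h2^{h+1}} .
\]
Note that $2^{O(K^2)}=\lambda^{O(1)}$. By Lemma~\ref{lem:behrend}, there is a set
$B\subseteq\mathbb Z_M$ of density $\delta\ge2^{-O(K)}$ such that, for
$2\le j\le h$ and $b,b_1,\dots,b_j\in B$,
\begin{equation}\label{eq:behrend}
b_1+\dots+b_j=jb\quad\Longrightarrow\quad b_1=\dots=b_j=b .
\end{equation}

\subsection{Lists and Linked Pieces}

\begin{definition}[Lists]
A \emph{list assignment} gives every edge $g$ of $G$ a set $S(g)\subseteq V(G)$
with $g\subseteq S(g)$. It is \emph{short} if $|S(g)|\le h$ for all $g$. A piece
$C$ is \emph{linked} if it has distinct edges $g,g'$ with $g'\subseteq S(g)$. The
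\emph{rank} of $C$ is the number of pairs $(g,v)\in E(C)\times V(C)$ with
$v\in S(g)$.
\end{definition}

Every rank is less than $h^3$. Enlarging the lists does not lower ranks, and it
keeps linked pieces linked. Our goal is the following proposition.

\begin{proposition}\label{prop:linked}
There are a short list assignment and a packing $\cP$ of size at least
$m/\lambda^{O(1)}$ such that every piece supported by $\cP$ is linked.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:extract} from Proposition~\ref{prop:linked}]
Say that distinct $P,P'\in\cP$ \emph{conflict} if the list of an edge of one
contains both ends of an edge of the other. A piece has at most $h^2$ edges and a
list spans at most $h^2$ edges, so there are at most $h^4|\cP|$ conflicts. By
Tur\'an's theorem, some conflict-free $\cQ\subseteq\cP$ has size at least
$|\cP|/(2h^4+1)$.

A piece supported by $\cQ$ has distinct edges $g,g'$ with $g'\subseteq S(g)$.
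Since $\cQ$ has no conflicts, both edges lie in the same element of $\cQ$. The
piece is therefore not rainbow.
\end{proof}

Lists will grow during the proof. They can be shortened again by sampling
vertices.

\begin{lemma}\label{lem:shorten}
Let $\cP$ be a packing, and let all lists have size at most $\Lambda$, where
$\Lambda\ge2$. There are a packing $\cQ\subseteq\cP$ of size at least
$|\cP|/\Lambda^{O(1)}$ and a short list assignment under which every piece
supported by $\cQ$ keeps its rank, and stays linked if it was linked.
\end{lemma}

\begin{proof}
Put each vertex in a set $U$ independently with probability
$\theta=1/(2h^2\Lambda)$. Let $\cQ$ consist of those $P\in\cP$ for which
$V(P)\subseteq U$ and $S(g)\cap U\subseteq V(P)$ for every $g\in E(P)$. Each $P$
qualifies with probability at least $\theta^h(1-h^2\Lambda\theta)=\theta^h/2$.
Fix $U$ with $|\cQ|\ge\theta^h|\cP|/2$.

Give $g$ the new list $S(g)\cap U$ if $g\in E(\cQ)$, and the list $g$ otherwise.
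These lists are short. A piece supported by $\cQ$ has no isolated vertex, so all
its vertices lie in $U$. The change of lists does not affect such a piece.
\end{proof}

\subsection{Hashing the Pieces of One Type}

For each piece $C$ with $j$ vertices, fix a bijection $\varphi_C:[j]\to V(C)$.
Given a list assignment, the \emph{type} of $C$ consists of
\begin{itemize}
\item the graph $J$ on $[j]$ for which $\varphi_C$ is an isomorphism onto $C$;
\item the coloring $c_J=c\circ\varphi_C$ of $J$; and
\item the sets $D_e=\{a\in[j]:\varphi_C(a)\in S(\varphi_C(e))\}$ for
$e\in E(J)$.
\end{itemize}
There are $O(1)$ types, and each has at most $n^h$ pieces. The type determines
whether a piece is linked, so we may speak of \emph{unlinked types}.

Fix an unlinked type. A \emph{face} is a subset of some $D_e$. Every edge of $J$
is a face. No face contains two distinct edges of $J$, since one of them would
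differ from $e$ and the type would be linked.

\begin{definition}[Hole]
A \emph{hole} is a set $W=\{a_0,\dots,a_{\ell-1}\}\subseteq V(J)$ with $\ell\ge3$
such that the maximal faces contained in $W$ are exactly the pairs
$\{a_i,a_{i+1}\}$ for $0\le i<\ell-1$ and the pair $\{a_0,a_{\ell-1}\}$. These
pairs are its \emph{sides}. We fix one such enumeration for every hole.
\end{definition}

In particular, a face meets a hole in at most two elements. The next lemma says
that a color-preserving folding of $J$ cannot collapse all the holes.

\begin{lemma}\label{lem:hole}
Suppose that $\sigma:V(J)\to V(J)$ preserves colors, maps edges to edges, and
maps every face injectively onto a face. Then there are a hole
$\{a_0,\dots,a_{\ell-1}\}$ and distinct $a'_0,\dots,a'_{\ell-1}\in V(J)$ such
that $\sigma(a'_i)=a_i$ for all $i$, and $\{a'_i,a'_j\}$ is a face whenever
$\{a_i,a_j\}$ is a side.
\end{lemma}

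\begin{proof}
Let $R=\sigma^h(V(J))$. The images of the powers of $\sigma$ have stabilized
after $h$ steps, so $\sigma$ permutes $R$. It therefore maps the finitely many
faces contained in $R$ injectively, and hence bijectively, to themselves. It thus
suffices to find a hole in $R$ and take its preimage in $R$.

The graph $J$ has a colorful cycle. The map $\sigma^h$ preserves colors and
edges, so it sends this cycle to a cycle $Z$ of $J$ with $V(Z)\subseteq R$. Let
$A$ be the graph on $V(Z)$ whose edges are the two-element faces. It contains
$Z$, and every face inside $V(Z)$ is a clique of $A$.

If $A$ has an induced cycle of length at least four, the vertex set of that cycle
is a hole. Otherwise $A$ is chordal, so it has a vertex $b$ whose neighbors form
a clique~\cite{Dirac}. Let $a$ and $a'$ be the neighbors of $b$ on $Z$. All three
pairs in $\{a,b,a'\}$ are faces. The triple itself is not a face, because it
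contains two edges of $J$. It is therefore a hole.
\end{proof}

We can now carry out one hashing step. It applies when the pieces through an edge
are well spread outside the list of that edge.

\begin{lemma}\label{lem:hash}
There is $\gamma=2^{-O(K)}$ with the following property. Let the lists be short,
let $\Phi$ be a nonempty set of pieces of one unlinked type, and let $\Delta>0$.
Suppose that
\begin{enumerate}
\item[(a)] every edge lies in at most $\Delta$ pieces of $\Phi$; and
\item[(b)] for every edge $g$ and every vertex $v\notin S(g)$, at most $\Delta/T$
pieces of $\Phi$ contain both $g$ and $v$.
\end{enumerate}
Then there is a packing $\cQ\subseteq\Phi$ with $|\cQ|\ge\gamma|\Phi|/\Delta$
that supports at most $\Delta|\cQ|/(\gamma M)$ pieces of $\Phi$.
\end{lemma}

\begin{proof}
Make the following choices independently and uniformly. Each vertex $v$ of $G$
gets a \emph{label}
\[
\chi(v)\in\{a\in V(J):c_J(a)=c(v)\}\cup\{\bot\},
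\]
and a value $z_W(v)\in\mathbb Z_M$ for each hole $W$. Put
$S^\circ(g)=\{v\in S(g):\chi(v)\ne\bot\}$. We \emph{keep} an edge $g$ if both of
the following hold.
\begin{enumerate}
\item[(K1)] The set $\chi(g)$ is an edge $e$ of $J$, and $\chi$ maps $S^\circ(g)$
injectively into $D_e$.
\item[(K2)] For every hole $W$, every side $\{a_i,a_j\}$ of $W$ with $i<j$, and
all $u,v\in S^\circ(g)$ with $\chi(u)=a_i$ and $\chi(v)=a_j$, we have
$z_W(v)-z_W(u)\in\{(j-i)b:b\in B\}$.
\end{enumerate}
A piece \emph{survives} if all its edges are kept. Let $N^*$ be the number of
surviving pieces of $\Phi$.

\medskip\noindent\emph{Few pieces survive.}
Fix $C\in\Phi$ and write $\varphi=\varphi_C$. Condition on a labeling $\chi$ for
which every edge of $C$ satisfies (K1). No vertex of $C$ is labeled $\bot$, so
$\varphi(D_e)\subseteq S^\circ(\varphi(e))$ for every $e$. Hence
$\sigma=\chi\circ\varphi$ satisfies the hypotheses of Lemma~\ref{lem:hole}. Take
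the hole $W$ and the elements $a'_i$ from that lemma, and put
$v_i=\varphi(a'_i)$. These vertices are distinct, and $\chi(v_i)=a_i$.

For each side $\{a_i,a_j\}$, the pair $\{a'_i,a'_j\}$ lies in some $D_e$, so (K2)
for the edge $\varphi(e)$ applies to $v_i$ and $v_j$. If $C$ survives, the
$\ell-1$ differences $z_W(v_{i+1})-z_W(v_i)$ therefore lie in $B$, and their sum
is $(\ell-1)b$ for some $b\in B$. By~\eqref{eq:behrend}, the values
$z_W(v_0),\dots,z_W(v_{\ell-1})$ form an arithmetic progression. This has
probability $M^{2-\ell}\le1/M$. Thus
\begin{equation}\label{eq:few}
\E N^*\le|\Phi|/M .
\end{equation}

\noindent\emph{Many pieces are aligned.}
Call $C\in\Phi$ \emph{aligned} if
\begin{itemize}
\item $\chi(\varphi_C(a))=a$ for every $a\in V(J)$;
\item every vertex outside $C$ in the list of an edge of $C$ is labeled $\bot$;
and
\item for every hole $W$, the values
$z_W(\varphi_C(a_0)),\dots,z_W(\varphi_C(a_{\ell-1}))$ form an arithmetic
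progression whose difference lies in $B$.
\end{itemize}
An aligned piece has $S^\circ(\varphi_C(e))=\varphi_C(D_e)$ for all $e$, so it
survives. Put
\[
\rho=\prod_{W}M^{2-|W|},\qquad \beta=(h+1)^{-h-h^3}\,\delta^{2^h},
\]
where the product is over the at most $2^h$ holes. Note that $1/T\le\rho^2$ and
$\beta\ge2^{-O(K)}$. The first two conditions prescribe at most $h+h^3$ labels,
and the third has probability $\delta M^{2-|W|}$ for each hole. The number $X$ of
aligned pieces thus satisfies $\E X\ge\beta\rho|\Phi|$.

\medskip\noindent\emph{Aligned pieces rarely overlap.}
Let $Y$ count the ordered pairs $(C,C')$ of aligned pieces that share an edge,
including the pairs with $C=C'$. Fix $C$ and an edge $g=\varphi_C(e)$. By (b), at
most $h\Delta/T\le h\Delta\rho^2$ pieces $C'\in\Phi$ contain $g$ and a vertex of
$V(C)\setminus S(g)$. For these we bound the probability that both pieces are
aligned by $1$.

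By (a), at most $\Delta$ other pieces $C'\in\Phi$ contain $g$. Each of them has
$V(C)\cap V(C')\subseteq\varphi_C(D_e)$. If $C$ and $C'$ can both be aligned,
then every common vertex has the same preimage under $\varphi_C$ and
$\varphi_{C'}$, namely its label. These preimages lie in the face $D_e$.
Consequently, for each hole $W$, at most two vertices of $\varphi_{C'}(W)$ belong
to $C$.

Now condition on the values of $z_W$ on $V(C)$. As $M$ is a prime larger than
$h$, any $i\le2$ prescribed terms extend to exactly $M^{2-i}$ progressions. The
values on $\varphi_{C'}(W)$ therefore still form a progression with probability
$M^{2-|W|}$. So $C$ and $C'$ are both aligned with probability at most $\rho^2$.
Summing over $C$, $g$, and $C'$ gives
\[
\E Y\le h^2(h+1)\,\Delta\rho^2|\Phi| .
\]

\noindent\emph{Choosing an outcome.}
Let $\nu$ be the largest size of a packing of aligned pieces. Tur\'an's theorem
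gives $X^2\le\nu Y$, so $(\E X)^2\le\E\nu\cdot\E Y$ by the Cauchy--Schwarz
inequality. With $\gamma=\beta^2/(2h^2(h+1))$, this gives
$\E\nu\ge2\gamma|\Phi|/\Delta$. Together with~\eqref{eq:few}, it shows that some
outcome satisfies
\[
\nu-\frac{\gamma M}{\Delta}\,N^*\ \ge\ \frac{\gamma|\Phi|}{\Delta}.
\]
For this outcome, let $\cQ$ be a packing of $\nu$ aligned pieces. Every piece of
$\Phi$ that $\cQ$ supports survives, and $N^*\le\Delta\nu/(\gamma M)$.
\end{proof}

\subsection{Linking All Pieces}

We repeat the hashing step until one type is exhausted. Whenever condition (b)
fails, we record the responsible vertex for later addition to a list and set the
affected pieces aside.

\begin{lemma}\label{lem:eliminate}
Let $S$ be a short list assignment, let $\tau$ be an unlinked type, and let $\cP$
be a nonempty packing. There are a refinement $\cQ$ of $\cP$ with
$|\cQ|\ge|\cP|/\lambda^{O(1)}$, and sets $S'(g)\subseteq V(G)\setminus S(g)$ of
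size at most $\lambda^{O(1)}$, such that every piece of type $\tau$ supported by
$\cQ$ contains an edge $g$ and a vertex of $S'(g)$.
\end{lemma}

\begin{proof}
Start with $\cQ=\cP$ and with all $S'(g)$ empty. At every moment, let $\Phi$
denote the set of pieces of type $\tau$ that are supported by $\cQ$ and do not
yet contain an edge $g$ together with a vertex of $S'(g)$. The lists $S$, and
hence the types, stay fixed. The set $\Phi$ will only shrink.

While $\Phi$ is nonempty, perform the following round. Let $N=|\Phi|$ and
$k=|\cQ|$ at the start of the round, and put $\Delta=2h^2N/k$.
\begin{enumerate}
\item Call an edge \emph{heavy} if it lies in more than $\Delta$ pieces of
$\Phi$. Remove from $\cQ$ every piece with a heavy edge. There are at most
$h^2N/\Delta=k/2$ heavy edges, so at least $k/2$ pieces remain in $\cQ$.
Condition (a) of Lemma~\ref{lem:hash} now holds.
\item Simultaneously for all edges $g$, add to $S'(g)$ every $v\notin S(g)$ such
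that more than $\Delta/T$ pieces of $\Phi$ contain both $g$ and $v$. By (a), each
$S'(g)$ gains at most $hT$ vertices. Condition (b) now holds as well.
\item If $|\Phi|>N/2^K$, replace $\cQ$ by the packing from Lemma~\ref{lem:hash}.
This packing is a subset of $\Phi$, so it refines $\cQ$.
\end{enumerate}

A round without a replacement divides $|\Phi|$ by at least $2^K$, and divides
$|\cQ|$ by at most $2$. In a round with a replacement, the new packing has size
at least
\[
\frac{\gamma N}{2^K\Delta}=\frac{\gamma k}{2^{K+1}h^2}\ \ge\ 2^{-O(K)}k .
\]
Its size is at most $h^2k$, since it refines a packing of size $k$. After such a
round we therefore have
\[
|\Phi|\ \le\ \frac{\Delta h^2k}{\gamma M}=\frac{2h^4N}{\gamma M}
\ \le\ 2^{-K^2/2}N .
\]

Initially $|\Phi|\le n^h\le2^{hK^3}$. Hence there are at most $hK^2+1$ rounds of
the first kind and at most $2hK+1$ rounds of the second kind. Altogether $|\cQ|$
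drops by a factor of at most $2^{O(K^2)}$, and each $S'(g)$ has at most
$O(K^2)\cdot hT=2^{O(K^2)}$ elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linked}]
We show by induction on $i\le h^3$ that there are short lists and a packing of
size at least $m/\lambda^{O(1)}$ such that every supported piece is linked or has
rank at least $i$. For $i=0$, take $S(g)=g$ and the given packing of size $m$.

Suppose that the statement holds for $i$. Keeping the lists fixed, apply
Lemma~\ref{lem:eliminate} to each of the $O(1)$ unlinked types in turn. Each
application refines the previous packing, so the conclusions for earlier types
remain true. Then add all the resulting sets $S'(g)$ to the lists $S(g)$.

Consider a piece supported by the final packing. If it was linked, it is still
linked. Otherwise its rank was at least $i$ and has now increased. The lists have
size at most $\lambda^{O(1)}$, so Lemma~\ref{lem:shorten} makes them short at the
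cost of another factor $\lambda^{O(1)}$. This proves the statement for $i+1$.

No piece has rank $h^3$, so the case $i=h^3$ is the proposition.
\end{proof}

\section{Oriented Patterns and Other Models}\label{sec:other}

\subsection{Oriented Patterns}

Following~\cite{STTW}, an oriented graph is \emph{well-oriented} if no vertex has
both an incoming and an outgoing arc.

\begin{corollary}\label{cor:oriented}
Theorems~\ref{thm:main} and~\ref{thm:gadget} hold for every finite family of
oriented patterns that has a well-oriented member and whose underlying graphs
form an admissible family.
\end{corollary}

\begin{proof}
In Section~\ref{sec:gadget}, use oriented host graphs and homomorphisms that
preserve arcs. Distances, paths, and cycles refer to the underlying graphs. A
well-oriented member maps to a single arc, so again $x_1=0$. The graph $\Gamma$
is oriented because it maps homomorphically to $G$. Theorem~\ref{thm:extract}
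allows an arbitrary set $\cC$, so it applies to the underlying graphs of the
projections. The rest of the construction and Lemma~\ref{lem:reduction} are
unchanged.
\end{proof}

\subsection{Random-Order Streams}

Our gadgets have no fixed edges, which allows the reduction to be symmetrized, in
the spirit of Chakrabarti, Cormode, and McGregor~\cite{CCM}.

\begin{corollary}\label{cor:random}
Let $\cH$ be admissible. The bound of Theorem~\ref{thm:main} also holds for
algorithms that, on every graph, succeed with probability $2/3$ over their coins
and one uniformly random edge order.
\end{corollary}

\begin{proof}
Let $E_1,\dots,E_k$ be the edge sets of the gadget from Theorem~\ref{thm:gadget},
each of size $r$. Put $t=100r^2$ and $s=\lfloor k/(t+1)\rfloor$. Take a
$t$-player instance of \textsc{Multi-Disjointness} on $[s]$. Each player pads its
set to size $s$ with private new elements, so the universe has at most $k$
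elements.

Using public coins, map the universe into $[k]$ by a uniformly random injection.
For every $i$, also assign the $r$ edges of $E_i$ to $r$ distinct, uniformly
random players. Each player takes the edges assigned to it from those $E_i$ whose
index is the image of one of its elements. It streams them in random order, as
one block. As in Lemma~\ref{lem:reduction}, the graph contains a member of $\cH$
exactly when the sets have a common element.

Call the $r$ edges that come from a common element \emph{special}, and all other
edges \emph{ordinary}. By symmetry, the ordinary edges are in uniformly random
order, even given the graph and their number in each block. If there is no common
element, the stream is therefore uniformly ordered.

Otherwise, let $b$ be the number of ordinary edges. Their number in each block is
binomial with parameters $s-1$ and $r/t$, so with probability $1-o(1)$ every
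block has $(1\pm o(1))b/t$ of them. Condition on such block sizes. There are
$(1+o(1))b^r$ ways to insert the special edges among the ordinary ones. At least
a $1-r^2/t-o(1)$ fraction of these insertions put them in the interiors of
distinct blocks, and the players produce each such insertion with probability at
least $(1-o(1))b^{-r}$.

The order is thus within total variation distance $0.02$ of uniform, and the
simulation is correct with probability at least $0.64$. A constant number of
repetitions raises this to $2/3$. By Theorem~\ref{thm:disj}, the algorithm uses
$\Omega(k/p)$ bits.
\end{proof}

\subsection{Maximal Pattern-Free Graphs and Two-Party Communication}

\begin{corollary}\label{cor:twoparty}
Let $\cH$ be admissible.
\begin{enumerate}
\item There are at least $2^{\ex(n,\cH)/\lambda^{O(1)}}$ edge-maximal $\cH$-free
graphs on the vertex set $[n]$.
\item If two players hold edge-disjoint graphs on $[n]$, deciding whether their
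union contains a member of $\cH$ needs $\ex(n,\cH)/\lambda^{O(1)}$ bits of
randomized communication.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the gadget from Theorem~\ref{thm:gadget}, with $k$ copies of $r$ edges each.
The $r^k$ graphs that use exactly one edge of every copy are $\cH$-free. An
$\cH$-free graph misses an edge of every copy, so it contains at most $(r-1)^k$
of them. Hence there are at least $(r/(r-1))^k$ maximal $\cH$-free graphs.

Apply Theorem~\ref{thm:yolov} to the inclusion-minimal edge sets of copies of
members of $\cH$ in $K_n$. There are $n^{O(1)}$ of them, and their minimal
transversals are the complements of the maximal $\cH$-free graphs. The first part
therefore yields a matching minor of size $j=\Omega(k/\log n)$, with a set $F$
and pairs $\{u_i,w_i\}$. Given sets $X_1,X_2\subseteq[j]$, the first player takes
$F\cup\{u_i:i\in X_1\}$ and the second takes $\{w_i:i\in X_2\}$. The union
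contains a member of $\cH$ exactly when $X_1$ and $X_2$ intersect, and
Theorem~\ref{thm:disj} applies.
\end{proof}

\section{Conclusion and Open Problems}

For every undirected pattern with a vertex of degree at least two, the na\"ive
algorithm has the optimal exponent among all algorithms that make $n^{o(1)}$
passes. The remaining gap is the factor $\lambda^{O(1)}$. Some unbounded loss is
necessary in Theorems~\ref{thm:gadget} and~\ref{thm:extract}, since a triangle
gadget without fixed edges has size $o(n^2)$~\cite{RS}. For the streaming problem
we know of no such obstruction.

\begin{question}
Does $R^p_{2/3}(\Sub(H))=\Omega(\ex(n,H)/p)$ hold for every connected bipartite
$H$ with at least two edges?
\end{question}

Our reductions may give two adjacent edges to different players. They therefore
do not apply when each vertex knows its whole neighborhood.

\begin{question}
For every bipartite $H$ that contains a cycle, does detection in the broadcast
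congested clique need $\ex(n,H)/n^{1+o(1)}$ rounds?
\end{question}

\appendix
\section{Preliminaries}\label{app:prelim}

\subsection{Tur\'an Number}

A random set of $n'\le n$ vertices in an extremal graph spans a
$\binom{n'}2/\binom n2$ fraction of its edges in expectation. Hence, for
undirected and oriented families alike,
\begin{equation}\label{eq:scale}
\ex(n',\cH)\ \ge\ \ex(n,\cH)\,\binom{n'}2\Big/\binom n2 .
\end{equation}
We also use Tur\'an's theorem in the following form: a graph with $x\ge1$
vertices and $y$ edges has an independent set of size at least $x^2/(x+2y)$.

\subsection{Communication Complexity}

In \textsc{Multi-Disjointness}, each of $t$ players holds a subset of $[k]$. The
sets are promised either to be pairwise disjoint, or to share exactly one element
and otherwise be pairwise disjoint. The players must decide which case holds.

\begin{theorem}[\cite{BJKS,Gro}]\label{thm:disj}
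For every fixed $t\ge2$, every public-coin blackboard protocol for
\textsc{Multi-Disjointness} with success probability $2/3$ uses $\Omega(k)$ bits.
\end{theorem}

\subsection{Behrend Sets}

\begin{lemma}[Behrend's construction~\cite{Behrend}]\label{lem:behrend}
Fix $h$, let $K$ be large, and let $2^{K^2}\le M\le2^{K^2+1}$. Some
$B\subseteq\mathbb Z_M$ of size at least $2^{-O(K)}M$
satisfies~\eqref{eq:behrend} for all $2\le j\le h$.
\end{lemma}

\begin{proof}
Put $t=\lfloor2^K/h\rfloor$. Consider the $t^K$ integers that have $K$ digits in
base $ht$, each digit in $\{0,\dots,t-1\}$. Let $B$ consist of those whose
squared digits have the most frequent sum. Then
$|B|\ge t^K/(Kt^2)\ge2^{-O(K)}M$.

Adding at most $h$ elements of $B$ produces no carry and gives an integer below
$(ht)^K\le M$. An equation $b_1+\dots+b_j=jb$ in $\mathbb Z_M$ thus holds for the
digit vectors. These vectors lie on a sphere, so strict convexity forces them to
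be equal.
\end{proof}

\subsection{Matching Minors}

Let $\mathcal L$ be a family of pairwise incomparable sets. A \emph{transversal}
is a set that meets every set of $\mathcal L$. A \emph{matching minor of size
$j$} consists of a set $F$ and $j$ disjoint pairs $\{u_i,w_i\}$ outside $F$ with
the following property. For every subset $X$ of the union of the pairs, $F\cup X$
contains a set of $\mathcal L$ if and only if $X$ contains one of the pairs.

\begin{theorem}[Yolov~\cite{Yolov}]\label{thm:yolov}
Suppose that the largest set of $\mathcal L$ has $r\ge2$ elements, and that
$\mathcal L$ has no matching minor of size $j+1$. Then the number of minimal
transversals of $\mathcal L$ is at most
\[
\sum_{i=0}^{j(2r-3)2^{r-2}}\binom{|\mathcal L|}{i}\binom r2^{i}.
\]
\end{theorem}

\end{document}
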